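\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\pe}{\mathsf{pe}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\title{A Short Proof of the Error Probability Bounds for Coded-Index DNA Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A message is stored in $M$ unordered DNA molecules and is recovered from $N$ noisy reads, drawn with replacement. Weinberger derived achievable error exponents for coded-index codes with threshold decoding on this channel, with different expressions in four ranges of the coverage depth $N/M$. A short, self-contained proof of his theorem is given, for the same class of codes and the same decoder. All four ranges follow from a single exponential moment, which accounts for sampling and sequencing failures together. The moment is bounded using only the binomial theorem and the independence of the reads. The inner-code error probability may vanish arbitrarily slowly, and the coverage depth may grow arbitrarily fast.
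\end{abstract}

\section{Introduction}

Reading data from DNA can fail in two ways: a stored molecule may be drawn too few times, and a drawn molecule may be sequenced incorrectly. Concatenated codes assign the second problem to an inner code and the first to an outer code. Weinberger \cite[Thm.~3]{W} bounded the error probability of such a scheme and showed that it decays exponentially in the number of reads. This paper gives an elementary proof of that theorem.

\paragraph*{The DNA storage channel model}
A codeword is a pool of $M$ molecules of length $L=\beta\log M$. Each of $N$ independent reads picks a molecule uniformly from the pool and passes it through a sequencing channel. In a \emph{coded-index} scheme the inner code is split into $M$ sub-codes, and a codeword takes one molecule from each. The \emph{threshold decoder} first decodes every read. It accepts a molecule if it is the only one in its sub-code to be seen at least $T$ times, and then outputs the codeword closest to the accepted molecules.

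\paragraph*{Error exponents}
The capacity of this channel was studied in \cite{SH,WM}, and error exponents for memoryless sequencing in \cite{WM}. The bounds of \cite{W} allow any sequencing channel that has a good inner code. Ling and Scarlett \cite{LS} later determined the optimal exponents of concatenated schemes, which exceed those of \cite{W}. An extension to a variable number of reads appears in \cite{LWS}.

\paragraph*{Motivation}
The proof in \cite{W} consists of six lemmas and four propositions. It Poissonizes the sampling, derives tail bounds for erasures and for undetected errors, and then carries out both a random coding analysis and an expurgation of the distance spectrum. Each of these ends with an optimization that depends on the growth of $N/M$. As we show, none of these steps is needed.

\paragraph*{Our contribution}
We prove that, whatever the growth of $N/M$, the threshold decoder achieves
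\begin{equation}\label{eq:intro}
\pe\le\exp\left[-M\cdot d_b\left(1-r\,\middle\|\,e^{-N/M}\right)+o(N)\right].
\end{equation}
Here $r<1-e^{-N/M}$ is the rate of the outer code and $d_b$ is the binary divergence. Every case of the theorem can be read off from \eqref{eq:intro}. The proof starts from a Gilbert--Varshamov outer code. With this code, an error forces the statistic
\[
(\text{number of molecules with fewer than $T$ correct reads})+\frac1T\cdot(\text{number of wrong reads})
\]
to exceed about $(1-r)M$. We bound the exponential moment of this statistic directly and apply Markov's inequality once.

\paragraph*{Comparison with previous works}
The closest work, and the simplest earlier analysis that we know of, is \cite{LS}. It already replaces random coding and expurgation by the Gilbert--Varshamov construction \cite{G,V}, and our Lemma~\ref{lem:code} is essentially \cite[Lemma~7]{LS}. From that point on, \cite{LS} treats $N=\Theta(M)$ and $N=\omega(M)$ separately. Each regime has its own decoder and its own sufficient conditions for success, and in each, sampling and sequencing failures are bounded separately. The first regime rests on the large-deviations exponent of a balls-and-bins problem. The second uses a union bound over sets of under-sampled molecules, whose factor $2^M$ is affordable only when $N=\omega(M)$. Neither decoder is the threshold decoder that the theorem of \cite{W} requires.

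The present proof has one decoder, one error condition and one estimate, and it needs no occupancy or binomial tail bound. As in the second argument of \cite{LS}, we count the total number of reads that fall in a set of poorly covered molecules. In place of the union bound over such sets, we expand an exponential moment over subsets. This is a familiar device from Chernoff bounds for dependent indicators \cite{PS,IK,LL}. Applying a Chernoff bound to the errors-and-erasures count of an outer code goes back to Forney \cite{F}, and the count \eqref{eq:contested} below is also used in \cite{W}. Our addition is Lemma~\ref{lem:moment}, in which the threshold and the sequencing errors become weights on individual reads. This is what allows a single calculation to cover both kinds of failure at every coverage depth. We do not claim new exponents.

\paragraph*{Outline}
Sec.~\ref{sec:form} sets up the model, Sec.~\ref{sec:main} states the theorem, Sec.~\ref{sec:proof} proves it, and Sec.~\ref{sec:sum} concludes. The appendix, which the proof does not use, shows that changing one inequality also yields the optimal exponents of \cite{LS}.

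\section{Problem Formulation}\label{sec:form}

\subsection{Notation Conventions}

We write $[M]:=\{0,\ldots,M-1\}$, and $\I\{\cdot\}$ for an indicator. Logarithms are natural, and asymptotic notation refers to $M\to\infty$ with the rates and $\beta$ fixed. The binary entropy and the binary divergence are
\[
h_b(a):=-a\log a-(1-a)\log(1-a),\qquad
d_b(a\|b):=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}.
\]

\subsection{Formulation of the DNA Storage Channel}\label{sec:model}

The setting is that of \cite{W}, with the superscripts that indicate lengths omitted.

\paragraph*{The channel model}
A molecule is an element of $\mathcal X^L$, where $\mathcal X$ is a finite alphabet, $L=\beta\log M$ and $\beta>1$. The input is a list of molecules $x=(x_0,\ldots,x_{M-1})$. Read $n\in[N]$ draws an index $U_n$ uniformly from $[M]$, and outputs the result $Y_n$ of passing $x_{U_n}$ through an arbitrary sequencing channel. Given $x$, the pairs $(U_n,Y_n)$ are independent. The coverage depth $\alpha:=N/M\ge1$ may depend on $M$.

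\paragraph*{The encoder}
The inner code $\cB\subseteq\mathcal X^L$ is a disjoint union of sub-codes $\cB_0,\ldots,\cB_{M-1}$ of a common size $q$. A \emph{coded-index codebook} of rate $R>0$ is a set $\cC\subseteq\cB_0\times\cdots\times\cB_{M-1}$ of size $\lceil e^{MLR}\rceil$.

\paragraph*{The decoder}
A threshold decoder $\sD$ is specified by an inner decoder $\sD_b$, with values in $\cB$, and a real number $T>0$. It works as follows.
\begin{enumerate}
\item It forms the list $\sD_b(Y_0),\ldots,\sD_b(Y_{N-1})$.
\item For each $m\in[M]$, if exactly one element of $\cB_m$ appears at least $T$ times in the list, then $\hat x_m$ is that element. Otherwise $\hat x_m$ is the erasure symbol $\mathsf e$.
\item It outputs a codeword $x'\in\cC$ that minimizes $\rho(\hat x,x'):=|\{m\colon \hat x_m\notin\{x'_m,\mathsf e\}\}|$, with ties broken arbitrarily.
\end{enumerate}
Between two words without erasures, $\rho$ is the Hamming distance counted in molecules. We let $\pe(\cC,\sD)$ be the \emph{maximal} error probability over the codewords, so our bounds also hold for the average error probability.

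\paragraph*{Assumptions on the inner code}
\begin{enumerate}
\item Its rate $R_b:=\frac1L\log|\cB|$ exceeds $1/\beta$. Thus $\log q=(R_b-1/\beta)L\to\infty$.
\item For every input in $\cB$, the decoder $\sD_b$ errs with probability at most $p$, where $0<p=p_M\to0$.
\end{enumerate}
The second assumption includes the case $p=e^{-\Theta(L^\zeta)}$, $\zeta>0$, for which the theorem is stated in \cite{W}. The rate of the outer code is
\[
r:=\frac{R}{R_b-1/\beta}.
\]

\section{Main Result}\label{sec:main}

The theorem to be proved is the following.\footnote{When a right-hand side depends on $M$, the inequality $\liminf a_M\ge b_M$ means $\liminf(a_M-b_M)\ge0$, and the condition on $R$ is assumed for all large $M$. This also covers the reading in which $N/M$ and $N/(ML)$ stand for their limits.}

\begin{thm}[Weinberger {\cite[Thm.~3]{W}}]\label{thm:main}
For any inner codes and inner decoders that satisfy the assumptions of Sec.~\ref{sec:model}, there are coded-index codebooks $\cC_M$ of rate $R$ and threshold decoders $\sD_M$ with the following performance.
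\begin{itemize}
\item If $N/M=\Theta(1)$ and $R<(R_b-1/\beta)(1-e^{-N/M})$, then
\begin{equation}\label{eq:linear}
\liminf_{M\to\infty}-\frac1M\log\pe(\cC_M,\sD_M)\ge d_b\left(1-r\,\middle\|\,e^{-N/M}\right).
\end{equation}
\item If $N/M=\omega(1)$ and $R<R_b-1/\beta$, then
\begin{equation}\label{eq:super}
\liminf_{M\to\infty}-\frac1N\log\pe(\cC_M,\sD_M)\ge
\begin{cases}
\frac12(1-r), & \frac{N}{ML}<2(R_b-\frac1\beta),\\[2pt]
\frac{ML}{N}(R_b-\frac1\beta-R), & 2(R_b-\frac1\beta)\le\frac{N}{ML}<4(R_b-\frac1\beta),\\[2pt]
\frac14(1-r), & \frac{N}{ML}\ge4(R_b-\frac1\beta).
\end{cases}
\end{equation}
\end{itemize}
\end{thm}

We obtain it from a stronger statement that has no cases.

\begin{prop}\label{prop:main}
Suppose that $r<1-e^{-\alpha}$ for all large $M$. Let $\sD_M$ use the threshold $T=t\alpha$, where $t:=1/\sqrt{\log(1/p)}$. Then there are coded-index codebooks $\cC_M$ of rate $R$ such that
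\begin{equation}\label{eq:unified}
-\log\pe(\cC_M,\sD_M)\ge M\cdot d_b(1-r\|e^{-\alpha})-o(N).
\end{equation}
\end{prop}

\paragraph*{Discussion}
\begin{enumerate}
\item For $N/M=\omega(1)$, Proposition~\ref{prop:main} gives the exponent $1-r$, which is at least twice each entry of \eqref{eq:super}. The ratio $N/(ML)$ plays no role in its proof.
\item The codebook does not depend on $N$, and the threshold does not depend on $R$. As in \cite{W}, the threshold is $o(N/M)$.
\item Like the theorem, the proposition asserts that good codebooks exist. The average error probability of the random ensemble, an intermediate quantity in \cite{W}, is not analyzed here.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let
\begin{equation}\label{eq:Delta}
\Delta:=M-\frac{MLR+M\log2}{\log q}=(1-r-o(1))M,
\end{equation}
and take $M$ large enough that $\Delta\ge0$ and $0<t\le1$.

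\subsection{The Codebook and the Error Event}

\begin{lem}[Gilbert--Varshamov]\label{lem:code}
There is a coded-index codebook of rate $R$ in which any two codewords differ in more than $\Delta$ indices.
\end{lem}

\begin{IEEEproof}
Take a maximal subset of $\cB_0\times\cdots\times\cB_{M-1}$ whose pairwise distances exceed $\Delta$. By maximality, the balls of radius $\Delta$ around its elements cover all $q^M$ words. A word in a ball is determined by the set of indices where it differs from the center and by its molecules there, so a ball has at most $2^Mq^\Delta$ words. The subset therefore has at least $q^{M-\Delta}/2^M=e^{MLR}$ elements. Discard any surplus.
\end{IEEEproof}

Let $\cC_M$ be this codebook, and fix the stored codeword $x$. Call read $n$ \emph{correct} if $\sD_b(Y_n)=x_{U_n}$, and \emph{wrong} otherwise. Let $K$ be the number of wrong reads. Let $\cW$ be the set of \emph{weak} indices, namely those $m$ for which fewer than $T$ correct reads have $U_n=m$.

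\begin{lem}\label{lem:error}
If the decoder errs, then $|\cW|+K/T>\Delta$.
\end{lem}

\begin{IEEEproof}
Let $\cV$ be the set of indices $m$ for which some element of $\cB_m\setminus\{x_m\}$ appears at least $T$ times in the decoder's list. The sub-codes are disjoint, so each such appearance comes from a wrong read and concerns only one index. Hence
\begin{equation}\label{eq:contested}
|\cV|\le K/T.
\end{equation}
By the threshold rule, $\hat x_m=x_m$ if $m$ lies in neither $\cW$ nor $\cV$, and $\hat x_m\in\{x_m,\mathsf e\}$ unless $m$ lies in both.

Suppose that the output is $x'\ne x$, and consider $\rho(\hat x,x')-\rho(\hat x,x)$. Indices with $x'_m=x_m$ contribute nothing to this difference. There are more than $\Delta$ other indices, and by the previous paragraph each contributes at least $1-\I\{m\in\cW\}-\I\{m\in\cV\}$. Therefore
\[
0\ge\rho(\hat x,x')-\rho(\hat x,x)>\Delta-|\cW|-|\cV|,
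\]
and the claim follows from \eqref{eq:contested}.
\end{IEEEproof}

\subsection{Exponential Moment Analysis}

\begin{lem}\label{lem:moment}
For any $\lambda>1$,
\[
\E\left[\lambda^{|\cW|+K/T}\right]\le e^{\epsilon N}\left(1+(\lambda-1)e^{-\alpha}\right)^M,
\qquad\text{where }\ \epsilon:=t\log\frac1t+t+p\lambda^{1/T}.
\]
\end{lem}

\begin{IEEEproof}
Fix a set $\cA\subseteq[M]$, and give read $n$ the weight
\[
G_n:=\begin{cases}
\lambda^{1/T}, & \text{if it is wrong},\\
t, & \text{if it is correct and } U_n\in\cA,\\
1, & \text{if it is correct and } U_n\notin\cA.
\end{cases}
\]
The weights are independent, and the three cases have probabilities at most $p$, $1$ and $1-|\cA|/M$, respectively. If $\cA\subseteq\cW$, then at most $MT=tN$ reads fall under the second case, and so $\prod_nG_n\ge\lambda^{K/T}t^{tN}$. Consequently,
\begin{equation}\label{eq:fixedA}
\E\left[\I\{\cA\subseteq\cW\}\,\lambda^{K/T}\right]
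\le t^{-tN}\left(1-\frac{|\cA|}{M}+t+p\lambda^{1/T}\right)^N
\le e^{\epsilon N}e^{-\alpha|\cA|},
\end{equation}
where the last step is $1+u\le e^u$. By the binomial theorem,
\[
\lambda^{|\cW|}=\sum_{\cA\subseteq[M]}(\lambda-1)^{|\cA|}\,\I\{\cA\subseteq\cW\}.
\]
Multiplying \eqref{eq:fixedA} by $(\lambda-1)^{|\cA|}$ and summing over $\cA$ thus proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:main}]
Lemma~\ref{lem:error}, Markov's inequality and Lemma~\ref{lem:moment} apply to every stored codeword, and give
\begin{equation}\label{eq:markov}
-\log\pe(\cC_M,\sD_M)\ge\Delta\log\lambda-M\log\left(1+(\lambda-1)e^{-\alpha}\right)-\epsilon N.
\end{equation}
Choose
\begin{equation}\label{eq:lambda}
\lambda:=\frac{1-r}{e^{-\alpha}}\cdot\frac{1-e^{-\alpha}}{r},
\end{equation}
in which both factors exceed $1$ because $r<1-e^{-\alpha}$. Then $1+(\lambda-1)e^{-\alpha}=(1-e^{-\alpha})/r$, and so
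\begin{equation}\label{eq:KL}
(1-r)\log\lambda-\log\left(1+(\lambda-1)e^{-\alpha}\right)=d_b(1-r\|e^{-\alpha}).
\end{equation}
Since $\alpha\ge1$, we have $0<\log\lambda\le\alpha+\log(1/r)=O(\alpha)$. By \eqref{eq:Delta}, it follows that $\Delta\log\lambda=(1-r)M\log\lambda-o(N)$. It also follows, from $p=e^{-1/t^2}$, $T=t\alpha$ and $t\to0$, that
\[
p\lambda^{1/T}=e^{-1/t^2+O(1/t)}\to0,
\]
and hence $\epsilon\to0$. Now \eqref{eq:markov} and \eqref{eq:KL} give \eqref{eq:unified}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
In both parts $r<1-e^{-\alpha}$ for all large $M$, so \eqref{eq:unified} holds. If $N=\Theta(M)$, dividing it by $M$ gives \eqref{eq:linear}. If $N=\omega(M)$, divide it by $N$ and use $d_b(1-r\|e^{-\alpha})\ge(1-r)\alpha-h_b(r)$. This shows that the left-hand side of \eqref{eq:super} is at least $1-r$. The middle entry on the right equals $(1-r)(R_b-1/\beta)ML/N$, so each of the three entries is at most $(1-r)/2$ in its range.
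\end{IEEEproof}

\section{Summary}\label{sec:sum}

For an outer code of large minimum distance, the threshold decoder can fail only when $|\cW|+K/T$ is large. The two terms of this statistic are dependent, and so are the numbers of reads of different molecules. After the exponential moment is expanded over subsets of indices, however, each term is bounded by a product over the reads, and the reads are independent. This gives the bounds of \cite{W} at all coverage depths at once.

\appendix[Recovering the Optimal Exponents]

Keep the codebook, the decoder and the hypothesis of Proposition~\ref{prop:main}, and fix a constant $c\ge1$. In the last step of \eqref{eq:fixedA}, replace $1+u\le e^u$ by $1+u\le c^{-1}e^{c(1+u)-1}$, which is $v\le e^{v-1}$ at $v=c(1+u)$. The bound of Lemma~\ref{lem:moment} then holds with $e^{-c\alpha}$ in place of $e^{-\alpha}$, and with $c\epsilon+c-1-\log c$ in place of $\epsilon$. Choose $\lambda$ as in \eqref{eq:lambda}, with $c\alpha$ in place of $\alpha$. We still have $\lambda>1$ and $\log\lambda=O(\alpha)$, so the rest of the proof is unchanged and gives
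\begin{equation}\label{eq:sharp}
-\log\pe(\cC_M,\sD_M)\ge M\cdot d_b(1-r\|e^{-c\alpha})-N(c-1-\log c)-o(N).
\end{equation}

If $\alpha\to\infty$, take $c=1/r$. The exponent with respect to $N$ is then at least
\[
c(1-r)-(c-1-\log c)=\log\frac1r.
\]

If $\alpha$ is constant, take $c>1$ with $1-e^{-c\alpha}=cr$. Such a $c$ exists because the left-hand side is larger at $c=1$ and smaller at $c=1/r$. For this choice,
\[
d_b(1-r\|e^{-c\alpha})=(1-r)c\alpha-r\log(cr)-h_b(r),
\qquad
\frac{h_b(cr)}{c}=(1-cr)\alpha-r\log(cr).
\]
By \eqref{eq:sharp}, the exponent with respect to $M$ is therefore at least
\[
\alpha\log c-h_b(r)+\frac{h_b(cr)}{c}.
\]

These two values are the exponents that Ling and Scarlett \cite{LS} attained with other decoders and proved optimal for concatenated schemes. The threshold decoder thus attains them as well.

\end{document}
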